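# $k$ Disjoint Shortest Paths Is Polynomial Whenever All Cycles Are Positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$ disjoint shortest paths problem ($k$-DSPP) was recently shown to be polynomial for every fixed $k$ in digraphs with positive lengths. A single shortest path can be found in a more general setting: undirected graphs with negative edges but no negative cycles. There the path problem is a weighted matching problem, subpaths of shortest paths need not be shortest, and vertex potentials do not exist. We show that $k$-DSPP, vertex- or edge-disjoint, is solvable in time $N^{k^{O(1)}}$ in undirected graphs with lengths of arbitrary sign, provided that every cycle has positive length. Here $N$ is the size of the input. This includes digraphs, bidirected graphs and shortest paths of prescribed parity as special cases. If cycles of length zero are allowed, the problem is NP-hard for $k=2$.

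## 1 Introduction

Let $G=(V,E)$ be an undirected graph with lengths $w\colon E\to\mathbb Z$, which may be negative. Paths and cycles are always simple, and $d(s,t)$ is the least length of an $s$–$t$ path. Given pairs $(s_1,t_1),\dots,(s_k,t_k)$, the problem $k$-DSPP is to find pairwise disjoint paths $P_1,\dots,P_k$, where $P_i$ joins $s_i$ to $t_i$ and has length $d(s_i,t_i)$.

**Theorem 1.1 (main theorem).** *There is a deterministic algorithm that solves $k$-DSPP in undirected graphs with integer lengths in which every cycle has positive length. It runs in time $N^{k^{O(1)}}$, where $N$ is the size of the input with lengths written in binary. This holds for vertex-disjoint and for edge-disjoint paths.*

Negative edges can encode directions and parities. Section 6 derives the following from standard reductions.

**Corollary 1.2.** *In each of the following settings, $k$ pairwise vertex-disjoint paths between given pairs can be found in time $N^{k^{O(1)}}$, if they exist.*

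1. *A graph with a perfect matching $M$ is given in which every $M$-alternating cycle has positive length. Each path must be shortest among the alternating paths that begin and end with an edge of $M$. This is $k$-DSPP in bidirected graphs with positive cycles.*
2. *A digraph is given in which every directed cycle has positive length. Each path must be a shortest directed path.*
3. *An undirected graph with positive lengths is given. Each path must be shortest among the paths whose number of edges has a parity prescribed for its pair.*

For positive lengths, item 2 is the polynomiality theorem of Amiri [1], Cao, Qi and Wang [4], and Lochet, Ramanujan and Saurabh [12]. We do not improve their running times. Our exponent is a polynomial of higher degree than the $O(k^2)$ of [1, 12], and the gain is in generality.

The hypothesis on cycles is sharp. With negative cycles a single shortest path is NP-hard to find. For cycles of length zero, the hardness of directed disjoint paths [7] carries over.

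**Proposition 1.3.** *Vertex-disjoint $2$-DSPP is NP-hard in undirected graphs with lengths $\pm1$ and no negative cycle.*

**From potentials to cut packings.** One cannot replace a negative edge by two opposite arcs, as they would form a negative cycle. The monotonicity behind the earlier algorithms also fails. In the triangle with $w(sa)=-2$, $w(ab)=3$ and $w(sb)=2$, the path $s,a,b$ is shortest but its subpath $a,b$ is not.

The certificate for a shortest path is now a laminar family of cuts, which play the role of blossoms. The families of different pairs cross in arbitrary ways. We show that two such families can still be compared, at any one scale, after deleting a few of their members. The comparison gives a vertex set that splits a solution in a balanced way and is crossed by only $k^{O(1)}$ of its edges (Theorem 4.1). A general dynamic program then turns balanced cuts into an algorithm.

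### 1.1 Previous work

**Disjoint shortest paths.** Eilam-Tzoreff [6] posed the problem and solved it for two pairs in undirected graphs with positive lengths. Bérczi and Kobayashi [3] solved two pairs in digraphs, and two pairs with non-negative undirected lengths were treated in [8, 10]. For unit lengths and fixed $k$, the undirected problem was solved by Lochet [11] and, with a smaller exponent, by Bentert et al. [2]. The directed problem for fixed $k$ was settled in [1, 4, 12]. Zhao and Xiao [17] then gave a polynomial algorithm for the min-sum problem with fixed $k$ in undirected graphs with non-negative lengths. None of these results covers negative edges in undirected graphs, and we know of no earlier polynomial algorithm in the setting of Theorem 1.1 even for $k=2$.

**Negative edges.** A length function is *conservative* if no cycle is negative. Shortest paths for conservative lengths are computed by weighted matching [5], and their structure was described by Sebő [16]. Problems that go beyond a single path tend to be hard. Schlotter and Sebő [15] proved NP-hardness of the shortest odd path and of two openly disjoint $s$–$t$ paths of least total length. Schlotter [14] solved the latter when the negative edges form a bounded number of trees.

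**Sources of the method.** Cutting a solution recursively at levels chosen by averaging is the idea of the guillotine cuts in [1, 12]. Keeping one cheapest partial solution for each region is also used in [17]. Our proof by contradiction, in which every small cut has a heavy side, follows the tangle arguments of Robertson and Seymour [13].

### 1.2 Organization

Section 2 outlines the proof. Section 3 introduces the cut packings. Section 4 proves the balanced cut theorem, and Section 5 gives the algorithm. Section 6 proves Corollary 1.2 and Proposition 1.3 and lists open problems.

## 2 The argument in brief

**Legs.** Subdivide the edges so that all lengths are $\pm1$. For each source, Sebő's theorem partitions the edges into non-crossing cuts, each with at most one negative edge. Given a weight function on the vertices, we call the lighter side of such a cut a *leg*.

A path that passes through a leg and uses its negative edge pays nothing for this cut. Counting the other edges of the path gives a non-negative length $\ell_i$ for each family $i$. The path $P_j$ has almost no $\ell_j$-length away from its ends. So the difference $\ell_i-\ell_j$ is a coordinate that increases along $P_j$. The difficulty is that this coordinate depends on the route by which a vertex was reached, so its level sets are not sets of vertices.

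**Balls.** To obtain vertex sets, we attach the ends of a few subpaths to a new root. The lengths of the attachments are the averages of two numbers, one from each family. In the resulting graph, travelling between two ends costs at least half the difference of their coordinates. We apply Sebő's theorem again, now from the root. The cuts around the root contain no negative edge, so ordinary averaging applies to them, and they serve as level sets.

**Zooming in.** Suppose that no small cut is balanced. Then the weight must concentrate near one value of each coordinate. Intersecting the corresponding balls confines it to a few subpaths of half the previous size. After enough steps it sits on a few vertices, which is a contradiction.

**The table.** The resulting cuts do not form boxes, so we do not ask the regions of the dynamic program to be disjoint. We store actual partial solutions and make the optimum unique. A region has only to separate one part of the optimum from the rest. That part is then the cheapest partial solution in its region.

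## 3 Preliminaries

### 3.1 The unit graph

We may assume that $G$ is connected, that it has $n\ge2$ vertices, and that $s_i\ne t_i$. Multiply all lengths by $2n$. Then the lengths $w-2$ are conservative and nonzero.

Replace every edge $e$ by a path consisting of two *extra* edges of length $+1$, followed by $|w(e)-2|$ edges of length $\operatorname{sign}(w(e)-2)$. Call the resulting graph $H$, and call the vertices of $G$ *original*. Let $H_0$ arise from $H$ by contracting the extra edges. Both graphs are bipartite and conservative. They may be exponentially large, and the algorithm never builds them explicitly.

### 3.2 Cut packings

We write $\delta(D)$ for the set of edges with exactly one end in $D$.

**Theorem 3.1 (Sebő [16]).** *Let a connected bipartite graph have conservative lengths $\pm1$, and let $\pi(v)$ be the distance from a vertex $s$ to $v$. Then $|\pi(u)-\pi(v)|=1$ for every edge $uv$. If $D$ is a component of the subgraph induced by $\{v:\pi(v)\le t\}$, then $\delta(D)$ contains no negative edge if $s\in D$, and exactly one otherwise.*

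These components form a laminar family, and every edge lies in exactly one of the cuts $\delta(D)$.

For $1\le j\le k$, let $\mathcal C_j$ be the family of nonempty cuts obtained from $H$ and $s_j$. Let $\mathcal C_0$ be the family obtained from $H_0$ and $s_1$, regarded as cuts of $H$. It covers exactly the edges that are not extra.

**Lemma 3.2.** *Let $P$ be a shortest $s_j$–$t_j$ path. A cut of $\mathcal C_j$ that separates $s_j$ from $t_j$ contains exactly one edge of $P$. Any other cut of $\mathcal C_j$ contains either no edge of $P$, or two edges of which one is negative.*

*Proof.* Let $T$ be the first level at which $s_j$ and $t_j$ lie in one component. There are $T$ components that contain $s_j$ but not $t_j$, and each of their cuts contributes at least $1$ to $w(P)$. There are $T-\pi(t_j)$ components that contain $t_j$ but not $s_j$, and each contributes at least $-1$. Every other cut contains an even number of edges of $P$ and contributes at least $0$. These bounds add up to $\pi(t_j)=w(P)$, so all of them are attained. ∎

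### 3.3 Legs, passages and coordinates

Fix pairwise edge-disjoint shortest paths $P_1,\dots,P_k$ and a probability measure $\mu$ on their original vertices. A *position* is a vertex of $H$ together with one of the paths through it. We put the weight of each original vertex on one of its positions. A *segment* $[x,y]$ is the subpath of some $P_h$ from position $x$ to position $y$, in the direction from $s_h$ to $t_h$.

The cuts of $\mathcal C_i$ do not cross, so they are the edges of a tree to whose nodes the vertices of $H$ are mapped. Root this tree at a median of $\mu$. The side of a cut that faces away from the root is an *$i$-leg*. Every leg has weight at most $1/2$. The *depth* of an $i$-leg is the number of $i$-legs that contain it, including itself. The *negative edge of a leg* is the negative edge of its cut, if there is one.

A *passage* of a leg is a maximal subpath of some $P_h$ inside the leg. It is *free* if $P_h$ enters or leaves it by a negative edge, and *costly* otherwise. As the paths are edge-disjoint, **each leg has at most one free passage**.

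Let $\ell_i(x,y)$ be the number of edges of $[x,y]$ that neither enter nor leave a free passage of an $i$-leg. All these edges have length $+1$. The *size* of $[x,y]$ is $\max_{0\le i\le k}\ell_i(x,y)$.

For a position $x$, consider the free passages of $i$-legs that contain $x$. Count $+1$ for each whose negative edge comes after $x$ and $-1$ for each whose negative edge comes before $x$. Let $\Phi_i(x)$ be the total. Checking one edge at a time gives

$$w([x,y])=\Phi_i(y)-\Phi_i(x)+\ell_i(x,y).\tag{1}$$

A *pair* $(i,j)$ always has $0\le i\le k$, $1\le j\le k$ and $i\ne j$. Its *coordinate* is $\varphi_{ij}=\Phi_j-\Phi_i$. By (1),

$$\varphi_{ij}(y)-\varphi_{ij}(x)=\ell_i(x,y)-\ell_j(x,y).\tag{2}$$

Two more facts will be used. Every extra edge counts in $\ell_0$. And by Lemma 3.2, every costly passage of $P_j$ through a $j$-leg contains $s_j$ or $t_j$.

## 4 The balanced cut

An edge of $G$ *crosses* a vertex set if exactly one of its ends lies in the set.

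**Theorem 4.1 (balanced cut).** *There are $c$ and $1/\eta$, both $k^{O(1)}$, and a family $\mathcal F$ of subsets of $V$, computable in time $N^{k^{O(1)}}$, with the following property. Let $P_1,\dots,P_k$ be edge-disjoint shortest paths for the given pairs. Let $\mu$ be a probability measure on their vertices that gives each vertex weight at most $1/2$. Then some $Y\in\mathcal F$ is crossed by at most $c$ edges of the paths and satisfies $\eta<\mu(Y)<1-\eta$.*

### 4.1 Atoms and pieces

Fix integers $\sigma\ge1$ and $\tau$ with $\sigma<\tau\le2\sigma$. Constants in $O(\sigma)$ are absolute. An *atom* is a leg of depth exactly $\tau$, in any of the families. A leg is *deep* if its depth is at least $\tau$, so every deep leg lies in an atom. A *landmark* is an original vertex, or a vertex that lies outside some atom and has a neighbour in it.

Given a segment $[x,y]$, remove from it all passages of atoms that contain $x$ or $y$. Of what remains, keep the part from the first to the last landmark. This is the *piece* of the segment, and it may be empty. The first vertex $u$ and the last vertex $v$ of a nonempty piece are its two *ports*. We treat ports as distinct even when they are at the same vertex.

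Let $Z$ be a union of atoms. We call the segment *$Z$-guarded* if $Z$ includes every atom that contains $x$ or $y$. Such a segment has the following properties.

- **(G1)** Each of its original vertices lies in $Z$ or in the piece.
- **(G2)** A passage of a deep leg that meets the piece contains neither $x$ nor $y$. If it contains $u$, then the edge that enters it has an end in $Z$. If it contains $v$, the same holds for the edge that leaves it.

For the second part of (G2), note that the step to the first landmark moves the start of the piece only if $x$ lies in no atom. In that case $u$ lies in no atom either. In every other case, all vertices of the segment before $u$ lie in $Z$.

For a port $z$ and a leg $L\ni z$ we define a sign $\varepsilon_L(z)$. It is $-1$ if $L$ is deep, its passage through $z$ is free, and its negative edge lies on the outer side of $z$, that is, before $u$ for $z=u$ and after $v$ for $z=v$. Otherwise the sign is $+1$. Put

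$$p_i(z)=\sum_{i\text{-legs }L\ni z}\varepsilon_L(z),\qquad e_i(R)=w(R)+p_i(z)+p_i(z'),$$

where $R$ is a path between two ports $z$ and $z'$.

**Lemma 4.2.** *Take pairwise edge-disjoint $Z$-guarded segments, and let $H'$ be the union of $H-Z$ and their pieces.*

*(a) Every path $R$ of $H'$ between two distinct ports has $e_i(R)\ge0$ for all $i$.*

*(b) Let $(i,j)$ be a pair and put $\psi=p_j-p_i$. Let $Q$, with ports $u$ and $v$, be the piece of one of the segments $[x,y]$, and suppose that $\ell_j(x,y)\le4\sigma$. Then $e_j(Q)=O(\sigma)$. Moreover, $\psi(u)$ and $-\psi(v)$ are within $O(\sigma)$ of the interval spanned by the values of $\varphi_{ij}$ on $[x,y]$.*

*Proof.* (a) Edges outside all cuts of $\mathcal C_i$ are positive. It therefore suffices to show that each $i$-leg $L$ contributes a non-negative amount to $e_i(R)$.

Suppose first that neither port has sign $-1$ for $L$. The edges of $R$ in $\delta(L)$ have total length at least $0$ if their number is even, and at least $-1$ if it is odd. In the odd case one port lies in $L$ and contributes $+1$.

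Now suppose that $\varepsilon_L(z)=-1$. The free passage of $L$ is unique and, by (G2), lies in the interior of one segment. So no other port has sign $-1$ for $L$. By (G2) the negative edge of $L$ has an end in $Z$, and it lies on no piece. Hence it is not in $H'$. If the other port lies in $L$, it contributes $+1$. Otherwise $R$ uses at least one edge of $\delta(L)$, and all of them are positive.

(b) Let $\kappa_i(z)$ count the deep $i$-legs whose passage through $z$ is costly. Fewer than $\tau$ of the $i$-legs at a vertex are not deep. Therefore

$$p_i(u)=\Phi_i(u)+\kappa_i(u)+O(\sigma),\qquad p_i(v)=-\Phi_i(v)+\kappa_i(v)+O(\sigma).$$

By (G2), $\kappa_i(u)\le\ell_i(x,u)$ and $\kappa_i(v)\le\ell_i(v,y)$. The same statements hold for $j$. With (1) we get

$$e_j(Q)=\ell_j(u,v)+\kappa_j(u)+\kappa_j(v)+O(\sigma)=O(\sigma).$$

We also get $\psi(u)=\varphi_{ij}(u)-\kappa_i(u)+O(\sigma)$. By (2), this lies between $\varphi_{ij}(x)$ and $\varphi_{ij}(u)$, up to $O(\sigma)$. In the same way, $-\psi(v)=\varphi_{ij}(v)+\kappa_i(v)+O(\sigma)$ lies between $\varphi_{ij}(v)$ and $\varphi_{ij}(y)$, up to $O(\sigma)$. ∎

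### 4.2 The ball lemma

Fix $Z$ and a pair $(i,j)$, and write $\varphi=\varphi_{ij}$. Let $I=-I$ be a nonempty closed subset of $\mathbb R$, and let $h(a)$ be the distance from $a$ to $I$. Let $C>4$ be a sufficiently large absolute constant, chosen as a power of two.

Call a $Z$-guarded segment

- *fine* if its size is at most $\sigma$ and its piece, if nonempty, avoids $Z$ and does not lie inside a single atom;
- *far* if its $\ell_j$-length is at most $4\sigma$ and its values of $\varphi$ lie within $4\sigma$ of an interval on which $h$ is monotone and at least $C\sigma$.

By (2), $\varphi$ varies by at most $\sigma$ on a fine segment. So a fine segment with a position where $h(\varphi)\ge C\sigma$ is also far.

**Lemma 4.3 (balls).** *Let $\mathcal A$ be a set of edge-disjoint fine segments. There is a set $S\subseteq V(H)\setminus Z$ such that:*

- **(B1)** *$S$ contains the piece of every segment of $\mathcal A$ on which $\varphi$ takes a value in $I$;*
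- **(B2)** *the pieces of $\mathcal A$ have $O(|\mathcal A|)$ edges in $\delta(S)$;*
- **(B3)** *$S$ misses the piece of every far segment that belongs to $\mathcal A$ or is edge-disjoint from its members.*

*Proof.* Write $\bar p=(p_i+p_j)/2$ and $\bar e=(e_i+e_j)/2$. For a port $z$ put $h_z=h(\psi(z))$.

Let $R$ be a path between ports $z$ and $z'$ as in Lemma 4.2(a). The numbers $e_i(R)$ and $e_j(R)$ are non-negative and differ by $\psi(z)+\psi(z')$. Since $h$ is even and $1$-Lipschitz,

$$\bar e(R)\ \ge\ \tfrac12|\psi(z)+\psi(z')|\ \ge\ \tfrac12|h_z-h_{z'}|.\tag{3}$$

*The rooted graph.* Call a segment of $\mathcal A$ *near* if $h(\varphi)<C\sigma$ throughout. Add a root $r$ to $H-Z$. For each port $z$ of a near segment, add a vertex $z^*$ and two new paths:

- a *spoke* from $r$ to $z^*$ with $g(z)$ edges of length $+1$, where $g(z)$ is the least multiple of $\sigma$ that exceeds $h_z/2$;
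- a *link* from $z^*$ to $z$, made of unit edges of one sign, whose length $q(z)$ satisfies $\bar p(z)\le q(z)\le\bar p(z)+O(\sigma)$.

We choose $q(z)$ so that it can be computed without knowing the paths. Define $p'_i(z)$ like $p_i(z)$, but give the sign $-1$ to exactly those deep legs whose negative edge has an end in $Z$.

The two signs agree on a deep leg whose passage through $z$ is free. For the sign $-1$ this is (G2). For the sign $+1$, the negative edge lies on the piece, because the piece is not inside an atom, and the piece avoids $Z$. At most $\sigma$ deep $i$-legs have a costly passage through $z$. Hence $p'_i(z)\le p_i(z)\le p'_i(z)+2\sigma$.

Let $q(z)$ be the least nonzero integer that is at least $(p'_i(z)+p'_j(z))/2+2\sigma$ and keeps the graph bipartite, with $r$ in a fixed colour class.

A cycle through $r$ uses two spokes, two links and a path between two ports. By (3) its length is non-negative. So Theorem 3.1 applies to the component of $r$. Let $\pi$ be the distance from $r$. For $t\ge0$, let $S_t$ be the component of $\{\pi\le t\}$ that contains $r$. These sets increase with $t$.

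*The levels of the ports.* A path from $r$ to $z^*$ is either its spoke or comes through another port $z'$. In the second case its length is at least $h_{z'}/2+\bar e(R)\ge h_z/2$, by (3). Therefore

$$z^*\notin S_t\ \text{ for }t<h_z/2,\qquad z^*\in S_t\ \text{ for }t\ge g(z).\tag{4}$$

*Averaging.* Let $Q$ be an attached piece with ports $u$ and $v$. Let $Q^*$ be its extension by the two links. Together with the two spokes, $Q^*$ forms a cycle of length at most $h_u/2+h_v/2+\bar e(Q)+O(\sigma)$.

Split this length over the cuts of Theorem 3.1. Every cut contributes at least $0$, and $\delta(S_t)$ contributes its number of edges on the cycle. By (4), the spokes account for at least $h_u/2+h_v/2$. Hence

$$\sum_{t\ge0}|E(Q^*)\cap\delta(S_t)|\ \le\ \bar e(Q)+O(\sigma).\tag{5}$$

By Lemma 4.2(b), $\bar e(Q)=\frac12|\psi(u)+\psi(v)|+O(\sigma)$. For a fine segment this is $O(\sigma)$.

*Choice of the level.* Suppose that $\varphi$ takes a value in $I$ on a segment of $\mathcal A$. Then the segment is near and $g(u)=O(\sigma)$. If its piece is not contained in $S_t$, then $Q^*$ meets $\delta(S_{t'})$ for every $t'$ from $g(u)$ to $t$. By (5), the piece is therefore contained in $S_t$ for all $t\ge C_1\sigma$, where $C_1$ is an absolute integer that does not depend on $C$.

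Again by (5), some $t\in[C_1\sigma,(C_1+1)\sigma]$ has only $O(|\mathcal A|)$ edges of near pieces in $\delta(S_t)$. Put $S=S_t\cap V(H)$. This gives (B1). The segments of $\mathcal A$ that are not near are far, so (B2) will follow from (B3).

*Far pieces.* Let $Q$ be a nonempty piece as in (B3), with ports $u$ and $v$. If it is not yet attached, add $Q$ to the graph and attach its ports as above, with links of length $\bar p+O(1)$ and at least $\bar p$. Lemma 4.2 applies to the enlarged graph, so (3), (4) and (5) hold there. Distances from $r$ do not increase, so $S_t$ can only grow. It is thus enough to show that $Q$ misses $S_t$ in the enlarged graph.

On an interval where $h$ is positive and monotone, its slope is constantly $1$ or constantly $-1$. Lemma 4.2(b) therefore gives

$$\min(h_u,h_v)\ge C\sigma-O(\sigma),\qquad \bar e(Q)=\tfrac12|h_u-h_v|+O(\sigma).$$

If $Q$ meets $S_t$, then by (4) the path $Q^*$ meets $\delta(S_{t'})$ whenever $t\le t'<\max(h_u,h_v)/2$. Now (5) yields

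$$\tfrac12\max(h_u,h_v)-t\ \le\ \tfrac12|h_u-h_v|+O(\sigma).$$

This means $t\ge C\sigma/2-O(\sigma)$. For large $C$ it contradicts $t\le(C_1+1)\sigma$. ∎

### 4.3 The family of cuts

A set $S$ as constructed above is determined by:

- the roots of the $k+1$ trees, the numbers $\sigma$ and $\tau$, and the pair $(i,j)$;
- the atoms that form $Z$;
- the attached landmarks $z$, each with a value $g(z)\in\{\sigma,2\sigma,\dots,C\sigma\}$;
- the level $t$.

We now restrict these data to polynomially many choices each.

Along a subdivided edge of $G$, the distance from a source is the minimum of two functions, one for each end through which the edge can be entered. Each has at most two linear parts. So the edge splits into $O(1)$ *runs* on which the distance is monotone, and each run maps to a path of the corresponding tree. Consequently each tree has only $N^{O(1)}$ *special* nodes, namely its branch nodes and the images of ends of runs. The root can be chosen among them. For fixed roots and fixed $\tau$, there are $N^{O(1)}$ atoms and landmarks.

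We let $\sigma$ be a power of two, at most $|E(H)|$. We let $\tau$ range over the *grid* of values $\sigma+\lceil a\sigma/N^b\rceil$ with $1\le a\le N^b$, for a sufficiently large constant $b$. We allow $k^{O(1)}$ atoms in $Z$ and $k^{O(1)}$ attached landmarks, as many as the next subsection uses. Whenever the rooted graph is conservative, we call its sets $S_t\cap V(H)$ *balls*. As $t$ varies, they have at most $n+1$ different intersections with $V$.

All these objects are computed from distances in conservative graphs, with the subdivided paths kept as weighted edges. Each takes polynomial time [5].

Let $\mathcal F$ consist of the singletons of $V$, the intersections of $V$ with at most $k^2+1$ atoms and balls, and the complements of all these sets. It can be listed in time $N^{k^{O(1)}}$.

### 4.4 Halving the scale

Assume from now on that Theorem 4.1 fails for $P_1,\dots,P_k$ and $\mu$:

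$$\text{every }Y\in\mathcal F\text{ crossed by at most }c\text{ edges of the paths has }\mu(Y)\le\eta\text{ or }\mu(Y)\ge1-\eta.\tag{$*$}$$

Put $m=k(5k+1)$. We say that $\mu$ is *located at scale $\rho$* if there is a set $X$, the intersection of $V$ with at most $k^2$ balls, such that:

- **(L1)** $\mu(X)\ge1-\eta$;
- **(L2)** at most $c_0$ edges of the paths cross $X$;
- **(L3)** all positions at vertices of $X$ are covered by at most $m$ segments of size at most $\rho$, called *windows*.

Here $c_0=k^{O(1)}$ is a bound that comes out of the next proof. Neither $c_0$ nor the other bounds $k^{O(1)}$ in that proof depend on $c$, $\eta$ or $\rho$. We choose $c$ and $1/\eta$ afterwards, as sufficiently large polynomials.

**Lemma 4.4.** *If $\mu$ is located at scale $\rho$, where $\rho\ge8C$ is a power of two and $\rho\le2|E(H)|$, then it is located at scale $\rho/2$.*

*Proof.* Let $X$ and the *old windows* locate $\mu$ at scale $\rho$. Put $\sigma=\rho/(8C)$. For each pair $(i,j)$, let $a_{ij}$ be an integer median of $|\varphi_{ij}|$ under $\mu$.

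*Step 1: new windows.* From $P_j$ remove the passages of $j$-legs of depth $2\sigma$ that contain $s_j$ or $t_j$. Let $M_j$ be what remains. All costly passages of $P_j$ through $j$-legs contain $s_j$ or $t_j$, so $M_j$ has $\ell_j$-length at most $4\sigma$.

Suppose that $M_j$ is nonempty and starts at $x_0$. For $i\ne j$ define on $M_j$

$$\hat\varphi_{ij}(x)=\varphi_{ij}(x_0)+\ell_i(x_0,x).$$

This function increases in steps of $0$ or $1$. By (2), it is within $4\sigma$ of $\varphi_{ij}$.

For each $i$, divide $M_j$ at the first positions where $\hat\varphi_{ij}$ takes the five threshold values $0$ and $\pm a_{ij}\pm2C\sigma$. This gives at most $5k+1$ *stretches*. On a stretch, every $\hat\varphi_{ij}$ stays in one of the closed intervals bounded by its thresholds.

A stretch is a *new window* if $\big||\hat\varphi_{ij}|-a_{ij}\big|\le2C\sigma$ holds on it for all $i$. There are at most $m$ new windows, and each has size at most $4C\sigma=\rho/2$. On any other stretch there is an $i$ such that

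$$\hat\varphi_{ij}\text{ does not change sign and }\big||\hat\varphi_{ij}|-a_{ij}\big|\ge2C\sigma\text{ throughout.}\tag{6}$$

From here on, *window* means an old or a new window.

*Step 2: the depth of the atoms.* The lengths $\ell_i$, summed over all $i$ and all windows, total $O(k^3\sigma)$. An edge belongs to at most one cut of each family. So for at least half of the values $\tau\in(\sigma,2\sigma]$, the edges of the windows enter or leave costly passages of atoms only $O(k^3)$ times.

Between two consecutive special nodes of a tree, all cuts are met by the same runs. This count is therefore a step function of $\tau$ with $N^{O(1)}$ steps, and one of the good values lies on the grid. Fix such a value.

A costly passage of an atom that meets a window either contains an end of the window or is entered within it. Hence there are $O(k^3)$ such passages.

*Step 3: fine segments.* We choose *cut points* in three rounds.

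1. Take all terminals and all ends of stretches and windows. Take $O(k)$ more points in each window, so that it is divided into segments of size at most $\sigma$. Take one point in every costly passage of an atom that meets a window.
2. For each atom that contains a point of round 1, if its free passage meets a window, take one point of that intersection.
3. Consider the segments into which the points chosen so far divide the windows. If the piece of such a segment is nonempty and lies inside one atom, take a point of the piece. The resulting segments have empty pieces.

Let $Z$ be the union of all atoms that contain a cut point. There are $k^{O(1)}$ cut points and $k^{O(1)}$ such atoms.

Every passage of one of these atoms that meets a window contains a cut point. For costly passages this holds by round 1. For the free passage of an atom containing a point of round 1, it holds by round 2. Any other atom of $Z$ has no costly passage that meets a window. Its cut point lies in a window, and hence on its unique free passage.

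It follows that the cut points divide the windows into $Z$-guarded segments whose pieces avoid $Z$. By rounds 1 and 3, these segments are fine. A window with a single vertex counts as a segment.

*Step 4: $Z$ is light.* Let $S$ be an atom or a ball that is crossed by $k^{O(1)}$ of the edges of $G$ lying in old windows. An edge of the paths that crosses $S\cap X$ either crosses $X$, or contains an end of an old window, or lies in an old window and crosses $S$. So $(*)$ applies to $S\cap X$.

Each atom of $Z$ is such a set $S$, by Step 2. Its weight is at most $1/2$. By $(*)$ and (L1), its weight is in fact at most $2\eta$. By the choice of $\eta$,

$$\mu(Z)+(2k^2+2)\eta<\tfrac12.\tag{7}$$

*Step 5: the coordinates concentrate.* Fix $(i,j)$. Apply Lemma 4.3 to the fine segments of the old windows, with $I=[-a_{ij},a_{ij}]$. By (G1) and (B2), the resulting ball $S$ is crossed by $k^{O(1)}$ edges of $G$ in old windows. By (G1), (B1) and (7),

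$$\mu(S\cap X)\ge\tfrac12-\mu(Z)-\eta>\eta.$$

Hence $\mu(S\cap X)\ge1-\eta$. By (G1) and (B3), no position with $|\varphi_{ij}|\ge a_{ij}+C\sigma$ is at a vertex of $S\cap X$. So these positions have total weight at most $\eta$.

The same argument with $I=\{a:|a|\ge a_{ij}\}$ bounds the weight of the positions with $|\varphi_{ij}|\le a_{ij}-C\sigma$. Thus, apart from weight at most $2k^2\eta$, every position satisfies

$$\big||\varphi_{ij}|-a_{ij}\big|\le C\sigma\quad\text{for all pairs }(i,j).\tag{8}$$

*Step 6: the new region.* For each pair, apply Lemma 4.3 to the fine segments of the new windows, with $I=\{a:\big||a|-a_{ij}\big|\le C\sigma\}$. Let $S_{ij}$ be the resulting ball, and put $X'=V\cap\bigcap S_{ij}$. This set avoids $Z$.

The part of $P_j$ outside $M_j$ lies in atoms that contain a terminal, and so lies in $Z$. A stretch of $M_j$ that is not a new window is $Z$-guarded. By (6), it is far for some pair $(i,j)$. By (B3) and (G1), it contains no vertex of $X'$. This proves (L3) for $X'$ and the new windows.

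An edge of the paths that crosses $X'$ thus has an end in a piece of a new window. Either it contains a port of that piece, or it lies within the piece and crosses some $S_{ij}$. By (B2) there are $k^{O(1)}$ such edges. This bound is $c_0$, and it proves (L2).

Finally, take a position at an original vertex outside $Z$ that satisfies (8). It lies in some $M_j$. Since $C>4$, it lies in no stretch satisfying (6). So it is in a piece of a new window, and by (B1) its vertex is in $X'$. Therefore $\mu(X')\ge1-\mu(Z)-2k^2\eta>\eta$, and $(*)$ gives (L1). ∎

*Proof of Theorem 4.1.* Let $\rho$ be the least power of two that is at least $|E(H)|$. Then $\mu$ is located at scale $\rho$, with $X=V$ and the whole paths as windows. By repeated use of Lemma 4.4, it is located at a scale of at most $4C$.

Each edge of $G$ contributes at least $2$ to $\ell_0$. So the windows at this scale contain $O(m)$ original vertices, and one of them has weight $\Omega(1/m)>\eta$. Its weight is at most $1/2$, and its singleton is crossed by at most $2k\le c$ edges of the paths. This contradicts $(*)$. ∎

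## 5 The algorithm

### 5.1 A unique optimum

A *labelled edge set* is a set of edges of $G$, each with one label from $\{1,\dots,k\}$. It is *valid at* a vertex $v$ if, for each $i$, the number of edges at $v$ with label $i$ is odd exactly when $v\in\{s_i,t_i\}$. In the vertex-disjoint version we also require that all edges at $v$ have the same label. It is *feasible* if it is valid at every vertex.

In a feasible set, the edges with label $i$ decompose into an $s_i$–$t_i$ path and cycles. Cycles are positive. So the total length is at least $\sum_i d(s_i,t_i)$, with equality exactly for the solutions of $k$-DSPP.

Number the pairs (edge, label) as $1,2,\dots$, and give the $a$-th pair $(e,i)$ the *cost* $w(e)+2^{-a}$. Different labelled edge sets then have different costs, and the added terms total less than $1$.

Suppose that the instance has a solution. Then the cheapest feasible set $F^*$ is unique and is a solution. Let $W$ be its vertex set.

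### 5.2 A hierarchy with few walls

A *wall* is a member of $\mathcal F$ that is crossed by at most $c$ edges of $F^*$. Singletons are walls, and so are complements of walls. A set $A\subseteq W$ is *$r$-definable* if it is the intersection of $W$ with at most $r$ walls.

**Lemma 5.1.** *For some $r=k^{O(1)}$, the set $W$ can be split recursively into two parts, down to singletons, so that every set that occurs is $2r$-definable.*

*Proof.* Choose $r=k^{O(1)}$ such that $s=\lceil\eta^{-1}\ln(2rc)\rceil+2$ satisfies $s(c+1)+k\le r$. Let $A$ be $r$-definable with $|A|\ge2$. We show that at most $s$ levels of splitting by *new* walls divide $A$ into smaller $r$-definable sets. The lemma then follows by induction.

Let $T$ be the set of ends of the edges of $F^*$ that cross one of the *old* walls defining $A$. Then $|T|\le2rc$.

First split $W$ by a singleton from $A$, which makes all later parts of $A$ smaller than $A$. While a part $U$ of $W$ contains at least two vertices of $T$, apply Theorem 4.1 to the uniform measure on $T\cap U$, and split $U$ by the resulting wall. Each split reduces $|T\cap U|$ by a factor of at most $1-\eta$. If one vertex of $T$ remains, split it off by its singleton. This takes at most $s$ levels.

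Each final part $U$ is a singleton or avoids $T$. In the second case, consider the components of the subgraph of $F^*$ induced by $U$. Each of them is a whole component of $F^*$ or is incident with an edge that crosses one of the new walls defining $U$. So there are at most $sc+k$ components.

No edge in these components crosses an old wall. Each component therefore either lies in $A$ or is excluded entirely by a single old wall. Keep one such old wall for each excluded component. Together with the new walls, these define $A\cap U$, and their number is at most $s+sc+k\le r$. ∎

### 5.3 The table

A *fragment* $(A,F)$ consists of a vertex set $A$ and a labelled edge set $F$ such that every edge of $F$ has an end in $A$, every vertex of $A$ is incident with an edge of $F$, and $F$ is valid at every vertex of $A$. Its *boundary* is the set of labelled edges with exactly one end in $A$. It *fits* a set $Y\supseteq A$ if $Y\setminus A$ contains no terminal and no end of an edge of $F$.

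The table has an entry $(Y,\beta)$ for every intersection $Y$ of at most $2r$ members of $\mathcal F$ and every set $\beta$ of at most $2rc$ labelled edges. The entry stores the cheapest fragment found so far that fits $Y$ and has boundary $\beta$. To *offer* a fragment is to update all entries for which it qualifies.

The algorithm proceeds as follows.

1. Offer every fragment with one vertex and at most $2k$ edges.
2. Repeat $n$ times: for all stored fragments $(A_1,F_1)$ and $(A_2,F_2)$, offer $(A_1\cup A_2,F_1\cup F_2)$ if it is a fragment.
3. If some stored edge set is feasible and has length $\sum_i d(s_i,t_i)$, output it. Otherwise answer no.

### 5.4 Correctness and running time

For $A\subseteq W$, let $F^*_A$ be the set of labelled edges of $F^*$ with an end in $A$.

**Lemma 5.2.** *If $A=Y\cap W$, then $(A,F^*_A)$ is the unique cheapest fragment that fits $Y$ and has its boundary.*

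*Proof.* This fragment fits $Y$, because all terminals and all ends of its edges lie in $W$. Let $(A',F')$ be another fragment that fits $Y$ and has the same boundary. Consider $(F^*\setminus F^*_A)\cup F'$.

At a vertex outside $Y$ it has the same edges as $F^*$. At a vertex of $A'$ it has exactly the edges of $F'$. A vertex of $Y\setminus A'$ has no edges and is not a terminal. So this set is feasible. Since $F^*$ is the unique optimum, $F'$ costs more than $F^*_A$. ∎

*Proof of Theorem 1.1.* Any output is a solution, by the test in step 3.

Conversely, suppose that a solution exists, and take the hierarchy of Lemma 5.1. After trivial splits are omitted, its height is at most $n$. Each of its sets $A$ equals $Y\cap W$ for an intersection $Y$ of at most $2r$ walls. Every boundary edge of $(A,F^*_A)$ crosses one of these walls, so the fragment qualifies for an entry. By Lemma 5.2, once offered it stays in that entry.

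The fragments of the singletons are offered in step 1. By induction, the fragment of a set of height $a$ has been offered after $a$ rounds of step 2. Hence $(W,F^*)$ is stored at the end.

The table has $|\mathcal F|^{O(r)}(k|E|)^{O(rc)}=N^{k^{O(1)}}$ entries. Each round takes time polynomial in this number. ∎

## 6 Remarks and open problems

**Directions and parities.** The encodings below are standard. For the use of negative edges to simulate arcs, see [15]. The parity construction goes back to Edmonds; see [9].

*Proof of Corollary 1.2.* For item 1, let $\ell$ be the given lengths and put $L=1+2\sum_e|\ell(e)|$. Set $w=\ell-L$ on $M$ and $w=\ell+L$ elsewhere.

A cycle has at most as many edges in $M$ as outside $M$, with equality exactly when it is alternating. So every cycle has positive $w$-length. A path has at most one more edge in $M$ than outside $M$, with equality exactly when it is alternating and begins and ends in $M$. Hence, if a pair is joined by such a path, its $w$-shortest paths are precisely its $\ell$-shortest paths of this kind. One shortest path computation per pair checks that such a path exists. Now apply Theorem 1.1.

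For item 2, replace each vertex $v$ by a matching edge $v^-v^+$ of length $0$, and each arc $(u,v)$ by an edge $u^+v^-$ of the same length. Directed $s$–$t$ paths correspond to the alternating paths from $s^-$ to $t^+$ that begin and end in $M$. Directed cycles correspond to alternating cycles.

For item 3, take two copies of the graph, and join the copies $v^0$ and $v^1$ of each vertex by a matching edge of length $0$. The alternating paths from $s^0$ that begin and end in $M$ correspond to the paths from $s$. A path to $t$ with $a$ edges ends at $t^{(a+1)\bmod 2}$. All alternating cycles are positive.

Both constructions preserve vertex-disjointness, so item 1 applies. ∎

*Proof of Proposition 1.3.* Take an instance of the directed two disjoint paths problem, which is NP-hard [7], in which each pair is joined by some path. Give all arcs length $0$, and apply the constructions for items 2 and 1. Then $L=1$, the lengths are $\pm1$, and no cycle is negative. The shortest paths of each pair correspond exactly to its directed paths. ∎

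**What the proof uses.** Section 4 uses strict positivity of the cycles only to insert the extra edges, which make the descent through the scales end at a few vertices. Section 5 needs no geometry. Its only structural input is a computable family of cuts that splits the optimum in a balanced way for every weight function.

**Open problems.**

- *The exponent.* We have not optimized it. Can the exponent $O(k^2)$ of [1, 12] be reached with negative edges?
- *Two pairs.* Is there a direct algorithm for $k=2$ whose cost is that of a few weighted matching computations?
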